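# Independent selection alone: a classification of notions of validity

Claude

*Autonomous unpublished manuscript*

## Abstract

Koning proved that a notion of validity is an expected-loss bound if and only if it satisfies law invariance, independent selection and stability of invalidity. His proof also assumes that validity is measurable. We classify the notions that satisfy independent selection alone. On standard Borel spaces, the measurable ones are exactly the lexicographic rules given by a countable well-ordered sequence of mixture-preserving scores. Under law invariance, every score of finite index is an expectation. This can fail at index $\omega$, and there is no countable bound on the length.

We deduce three strengthenings of Koning's theorem. The measurability assumption can be dropped, with a universally measurable loss. Stability at one nondegenerate law determines the loss, and the full axiom only settles ties. For countable decision spaces, law invariance can be dropped, with a loss that may depend on the data.

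## 1. Introduction

### 1.1 Setting

Let $Y$ be a measurable space and $\mathcal P(Y)$ its set of probability laws. A *family* $(\mu_t)_{t\in T}$ consists of the laws of $Z(t,\cdot)$, where $T$ is any measurable space, $\Omega$ is a probability space, and $Z:T\times\Omega\to Y$ is jointly measurable. Its *mixture* under a probability $\lambda$ on $T$ is $\int\mu_t\,\lambda(dt)$. These are the mixtures used in [8].

Every sequence of laws is a family, and so is the collection of point masses $(\delta_y)_{y\in Y}$. If $Y$ is standard Borel, every Markov kernel into $Y$ is a family. A set of laws is *mixture-closed* if it contains all mixtures of families in it.

Fix a nonempty mixture-closed set $K\subseteq\mathcal P(Y)$. A notion of validity is a set $V\subseteq K$. The *status* of a law is *valid* if it lies in $V$, and *invalid* otherwise. With $\sup\emptyset=0$, put
$$q(\mu)=\sup\{p\in[0,1]: p\mu+(1-p)\nu\in V\text{ for some }\nu\in K\}.$$
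We consider three conditions.

- **(S) Independent selection.** Both $V$ and $K\setminus V$ are mixture-closed.
- **(St) Stability of invalidity.** $q(\mu)<1$ for every invalid $\mu$.
- **(M) Measurability.** For every family in $K$, the set $\{t:\mu_t\in V\}$ belongs to the σ-algebra of $T$.

If $Y$ is standard Borel and $K$ is Borel, (M) says that $V$ is Borel. For a decision space $D$, there are two main cases.

**Case I (law invariance).** Here $Y=D$ is any measurable space and $K=\mathcal P(D)$. Validity depends only on the law of the decision.

**Case II (no law invariance).** The data $X$ have law $P$ on a standard Borel space $\mathcal X$, and $D$ is standard Borel. Here $Y=\mathcal X\times D$, and $K=K_P$ is the set of laws with first marginal $P$. A randomized procedure is thus identified with its Markov kernel, up to $P$-null sets. Mixing in $K_P$ is data-independent selection of a procedure. An example that is not law invariant is the selective guarantee $P(\text{reject}\mid X\in A)\le\alpha$.

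### 1.2 Previous results

The strongest result known to us is the following.

> **Theorem (Koning [8, Theorem 4]).** In Case I, assume (M). Then (S) and (St) hold if and only if $V=\{\mu:\int L\,d\mu\le1\}$ for a measurable $L:D\to[0,\infty]$. If also $0<q(\mu_0)<1$ for some $\mu_0$, there is a unique such $L$ with $\inf L=0$.

Thus a decision variable $Z$ is valid exactly when $L(Z)$ is a valid e-variable. Koning's Example 2, the rule $\mathbb E Z\ge1$, shows that (S) does not imply (St). What (S) implies on its own is not determined there.

Related representations for risk measures are due to Weber [12] and Delbaen et al. [3]. They use monotonicity together with closedness or convexity assumptions.

Without continuity, convex sets with convex complement are described lexicographically [4, 9], as are preferences satisfying the independence axiom [5]. These results are algebraic and concern finite mixtures. Russell [10] represents preference orders satisfying countable independence by transfinite sequences of bounded utilities. In our problem only a partition into two classes is given, and the losses can be unbounded or infinite.

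### 1.3 New results

Call an extended-real function *semibounded* if it is bounded below or bounded above by a real constant. We use $0\cdot(\pm\infty)=0$ and always complete the index law $\lambda$.

A **score** on $K$ is a semibounded function $\phi:K\to[-\infty,\infty]$ such that, for every family in $K$ and every $\lambda$, the map $t\mapsto\phi(\mu_t)$ is $\lambda$-measurable and
$$\phi\Big(\int\mu_t\,\lambda(dt)\Big)=\int\phi(\mu_t)\,\lambda(dt).\tag{1}$$
The zero set of a score is mixture-closed.

A **hierarchy** of ordinal length $\theta$ consists of scores $\phi_\xi$ on sets $K_\xi$, for $\xi<\theta$, where
$$K_0=K,\qquad K_{\xi+1}=\{\mu\in K_\xi:\phi_\xi(\mu)=0\},\qquad K_\eta=\bigcap_{\xi<\eta}K_\xi\ \text{ at limits},\qquad K_\theta=\emptyset .$$
The *rank* $\rho(\mu)$ is the unique $\xi$ with $\mu\in K_\xi\setminus K_{\xi+1}$. The hierarchy *defines* the notion of validity
$$V=\{\mu:\phi_{\rho(\mu)}(\mu)<0\}.$$
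In words, the first nonzero score decides.

**Theorem 1 (classification).** Let $K$ be mixture-closed and $V\subseteq K$.

(a) If (S) holds, then $V$ is defined by a hierarchy. Conversely, every hierarchy of countable length defines a set satisfying (S).

(b) Let $Y$ be standard Borel and $K$ Borel. Then (S) and (M) hold if and only if $V$ is defined by a hierarchy of Borel scores of countable length.

(c) In every hierarchy, each $\phi_n$ with $n<\omega$ extends to a score on all of $K$. For a Borel hierarchy as in (b), the extension can be chosen Borel.

**Theorem 2 (scores are expectations).**

(a) In Case I, the scores on $K$ are exactly the maps $\mu\mapsto\int g\,d\mu$ with $g$ semibounded and universally measurable.

(b) In Case II with $D$ countable, the Borel scores on $K$ are exactly the maps $\mu\mapsto\int g\,d\mu$ with $g$ semibounded and Borel.

In both cases a nonnegative score has a nonnegative $g$.

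So in these cases every level of finite index compares an expectation with a threshold. The next theorem directly strengthens Koning's. A *loss* is a function $Y\to[0,\infty]$ that is universally measurable in Case I and Borel in Case II.

**Theorem 3 (expected loss).** Consider Case I, or Case II with $D$ countable and $V$ Borel.

(a) Suppose (S) holds and $0<q(\mu_0)<1$ for a single law $\mu_0$. Then there is a loss $L$ with $\inf_{\mu\in K}\int L\,d\mu=0$ such that
$$\Big\{\mu\in K:\int L\,d\mu<1\Big\}\subseteq V\subseteq\Big\{\mu\in K:\int L\,d\mu\le1\Big\}.$$
The functional $\mu\mapsto\int L\,d\mu$ is unique, and $q(\mu)=\min\{1,\,1/\!\int L\,d\mu\}$.

(b) Conditions (S) and (St) hold if and only if $V=\{\mu\in K:\int L\,d\mu\le1\}$ for a loss $L$.

(c) In Case I, let **(C)** be the condition that $\{p\in[0,1]:(1-p)\delta_x+p\delta_y\in V\}$ is closed for all $x,y\in D$. Then (S) and (C) hold if and only if
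$$V=\Big\{\mu:\int L\,d\mu\le1\Big\}\qquad\text{or}\qquad V=\Big\{\mu:\mu(B)=0,\ \int W\,d\mu\ge1\Big\},$$
where $L$ is a loss, $W$ is a finite-valued loss and $B$ is universally measurable.

In Case I, if (M) holds, then $L$, $W$ and $B$ can be chosen measurable.

Parts (a) and (b) contain Koning's theorem. Part (c) shows that, under (C), his Example 2 exhibits essentially the only way in which stability can fail.

Finally, Theorem 1 cannot be simplified, even in Case I with $D$ countable. A *lexicographic expectation representation* of $V$ is a linearly ordered collection of functions $g_i:D\to[-\infty,\infty]$ with the following property. Every $\mu$ has an index $i$ such that $\int g_j\,d\mu=0$ for all $j<i$, while $\int g_i\,d\mu$ exists, is nonzero, and is negative exactly when $\mu\in V$.

**Theorem 4 (sharpness).**

(a) For every countable ordinal $\theta\ge1$, there are a countable $D$ and a Borel $V\subseteq\mathcal P(D)$ satisfying (S) such that every hierarchy defining $V$ has length at least $\theta$.

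(b) There are a countable $D$ and a Borel $V\subseteq\mathcal P(D)$, defined by a hierarchy of length $\omega+2$, such that $V$ has no lexicographic expectation representation.

Two questions remain open here. On general measurable spaces, we do not determine which uncountable hierarchies satisfy (S). In Case II with $D$ uncountable, Theorem 1 applies, but we do not know whether every Borel score on $K_P$ is an expectation.

## 2. Conventions and two lemmas

It is convenient to use the cone $C=\{c\mu:c\ge0,\ \mu\in K\}$. Write $|m|$ for total mass. A nonzero $m\in C$ has the status of $m/|m|$. Scores extend to $C$ by homogeneity and are additive there.

A *weighted family* has the form $m_t=w(t)\mu_t$, where $(\mu_t)$ is a family in $K$ and $w:T\to(0,\infty)$ is measurable. If $a\in C$ and $u:T\to[0,\infty)$ is measurable, then $m_t+u(t)a$ is again a weighted family. To see this for $a\neq0$, adjoin to $\Omega$ a draw from $a/|a|$ and a uniform variable.

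Condition (S) and identity (1) extend to weighted families with $\int|m_t|\,d\lambda<\infty$, by using the index law proportional to $|m_t|\lambda(dt)$. A family can also be restricted to any subset of $T$, with the trace σ-algebra. In particular, null sets of indices can be discarded.

**In the rest of this section and in Section 3, assume (S).**

**Lemma 5 (automatic measurability).** For every family in $K$ and every $\lambda$, the set $S=\{t:\mu_t\in V\}$ is $\lambda$-measurable.

*Proof.* Choose measurable sets $S_0\subseteq S\subseteq S_1$ attaining the inner and outer measure of $S$. Suppose that $E=S_1\setminus S_0$ has positive measure. Every measurable subset of $E\cap S$ or of $E\setminus S$ is null. So both sets have outer measure one for $\lambda(\cdot\mid E)$.

On a set $H$ of outer measure one, $A\cap H\mapsto\lambda(A\mid E)$ is a probability on the trace σ-algebra, and it gives the same integrals. Thus $\int\mu_t\,\lambda(dt\mid E)$ is both a mixture of valid laws and a mixture of invalid laws. This contradicts (S). ∎

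For nonzero $m,m'\in C$ of opposite status, say that $m$ **absorbs** $m'$, written $m\gg m'$, if $m+sm'$ has the status of $m$ for all $s>0$. This relation is unchanged by rescaling either measure. It suffices to check integers $s$, because once $m+sm'$ has the status of $m'$, it keeps that status for larger $s$.

A law is **free** if nothing absorbs it. A law $\mu$ is **repairable** if $\mu+m$ is valid for some $m\in C$, or equivalently if $q(\mu)>0$. If $q(\mu)<1$, then $\mu$ is invalid and free.

The next lemma replaces the stability axiom. Its use of countable mixtures is in the spirit of the boundedness arguments in [1, 10].

**Lemma 6.**

(a) There is no sequence of laws with $\mu_{k+1}\gg\mu_k$ for all $k$. In particular, some law is free.

(b) If $V\ne\emptyset$, there is one valid law that absorbs every invalid law that is not free.

*Proof.* (a) Consider $\sum_k2^{-k}\mu_k$. Grouping its terms as $(1,2),(3,4),\dots$ shows that it has the status of $\mu_2$. Grouping them as $1,(2,3),(4,5),\dots$ shows that it has the status of $\mu_1$. These statuses are opposite.

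(b) Suppose not, and start from any valid law $v_1$. Given $v_k$, there is an invalid $b_k$ that is absorbed by some valid law $v_{k+1}$ but not by $v_k$. Rescale $b_k$ so that $v_k+b_k$ is invalid. Choose $c_k>0$ with $\sum c_k|v_k+b_k|<\infty$. Then
$$\sum_kc_k(v_k+b_k)=c_1v_1+\sum_k(c_{k+1}v_{k+1}+c_kb_k).$$
The left side is invalid and the right side is valid, a contradiction. ∎

## 3. A separating score

**Proposition 7.** Suppose that $V\neq\emptyset$ and that some invalid law is free. Then there is a score $\phi\not\equiv0$ on $K$, bounded below, with $\phi\le0$ on $V$ and $\phi\ge0$ on $K\setminus V$. It has one of two types.

- **(A)** If some free invalid law is repairable, $\phi$ takes finite values of both signs.
- **(B)** Otherwise, $\phi$ is $0$ on repairable laws and $\infty$ on the others. Moreover, one valid law absorbs all repairable invalid laws.

Under (M), the maps $t\mapsto\phi(\mu_t)$ are measurable without completion.

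Exchanging the two statuses and changing the sign gives the *mirror* statement. By Lemma 6(a), the proposition or its mirror applies whenever both statuses occur.

*Proof for type (A).* Let $b$ be a free, invalid, repairable law. For $m\in C$, put
$$N(m)=\inf\{s>0:m+sb\text{ is invalid}\}.$$
This vanishes if $m$ is zero or invalid. It is finite for valid $m$ because $b$ is free. The measure $m+sb$ is invalid for $s>N(m)$ and valid for $0<s<N(m)$.

The function $N$ is positively homogeneous. It is subadditive, because sums of invalid measures are invalid. It is superadditive on valid measures, because sums of valid measures are valid. Hence it is additive on valid measures.

Next, $N$ is bounded on $K$. Otherwise choose laws $\nu_k$ with $N(\nu_k)\ge4^k$. They are valid, and so is each sum $\sum_{j\ne k}2^{-j}\nu_j$. Additivity gives $N(\sum_j2^{-j}\nu_j)\ge2^k$ for every $k$, contradicting finiteness.

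Since $b$ is repairable, $N$ is not identically zero. Choose $a\in C$ with $N(a)=1$. Then $a$ is valid. Define
$$\phi(m)=\lim_{r\to\infty}\big(r-N(m+ra)\big).$$
By subadditivity, the expression is nondecreasing in $r\ge0$. It is constant from the moment $m+ra$ is valid. If $m+ra$ is never valid, the limit is $\infty$.

Consequently $\phi\ge-N$, with equality on valid measures. So $\phi$ is bounded below on $K$ and has the required signs. Also $\phi(a)=-1$. Since $N(b+ra)=r-1$ for $r\ge1$, we have $\phi(b)=1$.

The function $\phi$ is homogeneous. It is superadditive because $N$ is subadditive, and this gives $\phi(m+m')=\phi(m)+\phi(m')$ when either term is infinite. When both terms are finite, $m+ra$ and $m'+ra$ are valid for large $r$, and the same identity follows from additivity of $N$ on valid measures.

It remains to prove (1). For real $c$, put $z(c)=c^+a+c^-b$, so that $\phi(z(c))=-c$. Given a family with mixture $\mu$, let $f(t)=\phi(\mu_t)$. Then
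$$\{t:f(t)<c\}=\bigcup_{r\in\mathbb Q,\ r<c}\{t:\mu_t+z(r)\text{ is valid}\}.\tag{2}$$
Thus $f$ is $\lambda$-measurable by Lemma 5, and measurable under (M).

For an integrable real function $h$, additivity gives
$$\phi\Big(\int\big(\mu_t+z(h(t))\big)\,d\lambda\Big)=\phi\Big(\mu+a\int h^+d\lambda+b\int h^-d\lambda\Big)=\phi(\mu)-\int h\,d\lambda .$$
Take $h=\min(f,k)-\varepsilon$. Each measure $\mu_t+z(h(t))$ has positive $\phi$-value and is therefore invalid. Their integral is invalid by (S), so $\phi(\mu)\ge\int h\,d\lambda$. Letting $k\to\infty$ and $\varepsilon\downarrow0$ gives $\phi(\mu)\ge\int f\,d\lambda$.

If $\int f\,d\lambda<\infty$, discard the null set $\{f=\infty\}$ and take $h=f+\varepsilon$. Now each measure is valid, so $\phi(\mu)\le\int f\,d\lambda+\varepsilon$. This proves (1).

*Proof for type (B).* Let $F$ be the set of repairable laws. Then $V\subseteq F\ne K$. No invalid law in $F$ is free, so the law $v$ of Lemma 6(b) absorbs all of them. Hence
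$$F=\{\mu\in K:v+k\mu\text{ is valid for every integer }k\ge1\}.\tag{3}$$
This shows that $F$ is mixture-closed. It also shows that $S=\{t:\mu_t\notin F\}$ is $\lambda$-measurable for every family, and measurable under (M).

Suppose $\lambda(S)>0$, and let $\mu$ be the mixture. Given $m\in C$, put $m'=(m+\int_{T\setminus S}\mu_t\,d\lambda)/\lambda(S)\in C$. Then
$$\mu+m=\int_S(\mu_t+m')\,d\lambda$$
is an integral of invalid measures, so it is invalid. Thus $\mu\notin F$. Therefore $\phi=\infty\cdot1_{K\setminus F}$ satisfies (1). ∎

## 4. Proof of Theorem 1

We use the following immediate property of every hierarchy:
$$\rho(\mu)<\rho(\nu)\quad\Longrightarrow\quad \mu+s\nu\text{ has the status of }\mu\text{ for all }s>0.\tag{4}$$

### Part (a)

Assume (S) and construct the scores by transfinite recursion. Each $K_\xi$ is mixture-closed, and $V\cap K_\xi$ satisfies (S) in $K_\xi$. Stop if $K_\xi$ is empty. If all its laws are valid, take $\phi_\xi\equiv-1$. If all are invalid, take $\phi_\xi\equiv1$. Otherwise apply Proposition 7 or its mirror in $K_\xi$.

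Each step removes at least one law, so the recursion ends. The sign conditions show that the resulting hierarchy defines $V$.

Conversely, consider a hierarchy of countable length and a family with mixture $\mu$. By induction, the sets $T_\xi=\{t:\mu_t\in K_\xi\}$ are $\lambda$-measurable. By countability, there is a least $\xi$ with $\lambda(T_\xi\setminus T_{\xi+1})>0$, and it satisfies $\lambda(T_\xi)=1$. Hence $\mu\in K_\xi$ and $\phi_\xi(\mu)=\int_{T_\xi}\phi_\xi(\mu_t)\,d\lambda$.

If all $\mu_t$ are valid, the integrand is nonpositive, and it is negative on a set of positive measure. So $\mu$ is valid. The invalid case is symmetric.

### Part (b)

A countable Borel hierarchy defines a Borel set, which satisfies (S) by part (a).

Conversely, assume (S) and (M), and use the construction above. By induction, $K_\xi$ and $\phi_\xi$ are Borel for countable $\xi$. Here we apply the last assertion of Proposition 7 to the identity family on $K_\xi$. We must show that the construction ends at a countable stage.

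Suppose it does not. Then $K_\xi$ contains both statuses for every $\xi<\omega_1$. Any two consecutive steps together remove laws of both statuses. Indeed, a step of type (A) or its mirror does so on its own. A step of type (B) removes an invalid law and leaves no free invalid law, so the next step is mirrored and removes a valid law. The mirror of (B) is symmetric.

Hence, for each $\zeta<\omega_1$, we can choose a valid $v_\zeta$ of rank $\omega\zeta$ or $\omega\zeta+1$, and an invalid $b_\zeta$ of rank $\omega\zeta+2$ or $\omega\zeta+3$. By (4),
$$v_\zeta\gg b_\zeta\gg v_{\zeta'}\qquad(\zeta<\zeta').$$

The relation $\gg$ on $K$ is Borel, and it is well-founded by Lemma 6(a). A well-founded analytic relation on a standard Borel space has countable rank [7, Theorem 31.1]. So there are a countable ordinal $\gamma$ and a map $r:K\to\gamma$ such that $\mu\gg\nu$ implies $r(\mu)<r(\nu)$. Then $\zeta\mapsto r(v_\zeta)$ injects $\omega_1$ into $\gamma$, a contradiction.

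### Part (c)

Apply the following lemma $n$ times. It adapts the one-step extension argument of M. Riesz to infinite values and to (1).

**Lemma 8.** Let $\phi$ be a score on $K$, and let $\psi$ be a score on $K'=\{\phi=0\}$. Then $\psi$ extends to a score $\tilde\psi$ on $K$. In the standard Borel setting, $\tilde\psi$ is Borel if $K$, $\phi$ and $\psi$ are.

*Proof.* By changing signs and adding a constant to $\psi$, we may assume that $\phi$ is bounded below and $\psi\ge0$. Throughout, $(\mu_t)$ is a family in $K$ with mixture $\mu$, and $f(t)=\phi(\mu_t)$.

*Case 1: there are $a,b\in C$ with $\phi(a)=-1$, $\phi(b)=1$ and $\gamma:=\psi(a+b)<\infty$.* For $m\in C$ with $\phi(m)<\infty$, put
$$\Psi(m)=\psi(m+ra+sb)-s\gamma,\qquad\text{where } r,s\ge0,\ r-s=\phi(m).$$
This does not depend on the choice of $r,s$. The function $\Psi$ is additive and homogeneous, and it extends $\psi$.

Let $\beta=\inf\{\Psi(m):\phi(m)=1\}\in[0,\gamma]$. If $\phi(m)=1$ and $\phi(m')=-1$, then $\Psi(m)+\Psi(m')=\psi(m+m')\ge0$. Taking the infimum over $m$ gives $\Psi(m')\ge-\beta$. Hence $\Psi\ge\beta\phi$ wherever $\phi$ is finite.

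Set $\tilde\psi=\Psi+(1-\beta)\phi$ where $\phi$ is finite, and $\tilde\psi=\infty$ elsewhere. Then $\tilde\psi$ extends $\psi$, and $\tilde\psi\ge\phi$. On $\{f<\infty\}$ we have
$$\Psi(\mu_t)=\psi\big(\mu_t+f^+(t)a+f^-(t)b\big)-f^-(t)\gamma ,$$
so $t\mapsto\tilde\psi(\mu_t)$ is $\lambda$-measurable.

If $\int f\,d\lambda=\infty$, both sides of (1) for $\tilde\psi$ are infinite. Otherwise $f$ is integrable. Integrating the last display, using (1) for $\psi$, gives $\int\Psi(\mu_t)\,d\lambda=\Psi(\mu)$. So $\tilde\psi$ is a score.

*Case 2: there are no such $a,b$.* Put $\tilde\psi=\infty$ off $K'$. If $f=0$ almost everywhere, (1) is inherited from $\psi$. Otherwise we must show that $\tilde\psi(\mu)=\infty$.

This is clear if $\phi(\mu)\ne0$. If $\phi(\mu)=0$, then $m_-=\int_{\{f<0\}}\mu_t\,d\lambda$ and $m_+=\int_{\{f>0\}}\mu_t\,d\lambda$ have finite, nonzero, opposite $\phi$-values. By the assumption of this case, $\psi(\mu)\ge\psi(m_-+m_+)=\infty$.

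In both cases the defining formulas preserve Borel measurability. ∎

## 5. Proof of Theorem 2

### Part (a)

Given a score $\phi$, put $g(x)=\phi(\delta_x)$. Apply the definition of a score to the family $(\delta_x)$ with index law $\mu$. It shows that $g$ is $\mu$-measurable and that $\phi(\mu)=\int g\,d\mu$.

Conversely, let $g$ be semibounded and universally measurable, and let $\mu=\int\mu_t\,d\lambda$. Then $g$ agrees with a semibounded measurable function outside a measurable $\mu$-null set. That set is $\mu_t$-null for almost every $t$, so Tonelli's theorem gives (1).

### Part (b)

Expectations are scores by Tonelli's theorem. Conversely, let $\psi$ be a Borel score on $K_P$. We may assume that $\psi\ge0$ and $\psi\not\equiv\infty$.

For a measurable rule $f:\mathcal X\to D$, write $\psi(f)$ for the score of the law of $(X,f(X))$. Every law in $K_P$ is a mixture of such laws, by conditioning on an auxiliary uniform variable. It therefore suffices to find a Borel $g\ge0$ with
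$$\psi(f)=G(f):=\int g(x,f(x))\,P(dx)\quad\text{for every rule }f.\tag{5}$$
The same observation shows that $\mathcal F=\{f:\psi(f)<\infty\}$ is nonempty. Fix $f_0\in\mathcal F$.

**Step 1: pasting.** Let $fAf'$ be the rule equal to $f$ on $A$ and to $f'$ off $A$. The fair mixture of $fAf'$ and $f'Af$ equals the fair mixture of $f$ and $f'$. Hence
$$\psi(fAf')+\psi(f'Af)=\psi(f)+\psi(f'),$$
and $\mathcal F$ is closed under finite pasting.

For $f\in\mathcal F$, put $\sigma_f(A)=\psi(fAf_0)-\psi(f_0)$. This set function takes values in $[-\psi(f_0),\psi(f)]$ and vanishes on $P$-null sets. It is finitely additive: for disjoint $A,A'$, apply the displayed identity to the rules $fAf_0$ and $fA'f_0$ and the set $A$.

**Step 2: $\sigma_f$ is countably additive.** This is an instance of Christensen's automatic countable additivity [2], and we include a proof. Let $(A_n)$ be disjoint measurable sets, and put $A_S=\bigcup_{n\in S}A_n$. Boundedness of $\sigma_f$ gives $\sum_n|\sigma_f(A_n)|<\infty$. Define
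$$\tau(S)=\sigma_f(A_S)-\sum_{n\in S}\sigma_f(A_n),\qquad S\in 2^{\mathbb N}.$$
The law associated with $fA_Sf_0$ depends continuously on $S$ in total variation, so $\tau$ is Borel. It is finitely additive and vanishes on finite sets, so it is invariant under finite changes of $S$. By the topological zero–one law [7, Theorem 8.47], it equals a constant $c$ on a comeager set $H$.

Identify $3^{\mathbb N}$ with the set of partitions $(S_0,S_1,S_2)$ of $\mathbb N$. The maps sending a partition to $S_0$, $S_1$, $S_2$ and $S_0\cup S_1$ are continuous and open, so the preimages of $H$ are comeager. Hence, for some partition, all four sets lie in $H$. This gives $c=2c$, and then $\tau(\mathbb N)=3c=0$, as required.

**Step 3: construction of $g$.** Let $h_f$ be a real-valued Borel density of $\sigma_f$ with respect to $P$, with $h_{f_0}=0$. For $f,f'\in\mathcal F$, we have $h_f=h_{f'}$ almost everywhere on $\{f=f'\}$.

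For each $d\in D$, choose countably many $f\in\mathcal F$ such that the union of their sets $\{f=d\}$ has the largest possible probability. Since $D$ is countable, we can list all the chosen rules, together with $f_0$, as $f_0,f_1,\dots$. Every $f\in\mathcal F$ then satisfies $f(x)\in\{f_k(x):k\ge0\}$ almost everywhere.

Put $h(x,d)=h_{f_k}(x)$ for the least $k$ with $f_k(x)=d$, and $h(x,d)=\infty$ if there is no such $k$. Then
$$\psi(f)=\psi(f_0)+\int h(x,f(x))\,P(dx)\qquad(f\in\mathcal F).$$

The minimum $u_k(x)=\min_{j\le k}h(x,f_j(x))\le0$ is attained by a finite pasting of $f_0,\dots,f_k$. Hence $\int u_k\,dP\ge-\psi(f_0)$. By monotone convergence, $u(x)=\inf_dh(x,d)=\lim_ku_k(x)$ is integrable, and $\psi(f_0)+\int u\,dP\ge0$. Define
$$g(x,d)=h(x,d)-u(x)+\psi(f_0)+\int u\,dP,$$
with $g=0$ on the null set where $u=-\infty$. Then $g\ge0$, and (5) holds for every $f\in\mathcal F$.

**Step 4: infinite values.** It remains to show that $G(f)<\infty$ implies $f\in\mathcal F$. We use the following theorem of Jalali-Naini [6] and Talagrand [11].

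> If a proper ideal of subsets of $\mathbb N$ contains all finite sets and has the Baire property, then $\mathbb N$ has a partition into finite sets $I_1,I_2,\dots$ such that no member of the ideal contains infinitely many of the $I_k$.

Suppose $G(f)<\infty$. After changing $f$ on a null set, there is a measurable partition $(A_n)$ of $\mathcal X$ with $f=f_n$ on $A_n$. Put $f^S=fA_Sf_0$. The set $\{S:f^S\in\mathcal F\}$ is Borel. By Step 1, it is an ideal containing all finite sets. If $f\notin\mathcal F$, this ideal is proper, and we take $(I_k)$ as in the theorem.

Let the random set $S$ contain each block $I_k$ independently with probability $1/k$. By the second Borel–Cantelli lemma, $\psi(f^S)=\infty$ almost surely.

Let $S'$ be the union of the blocks $I_k$ with $k\le1/U$, where $U$ is uniform on $(0,1)$. Then $S'$ is finite, so
$$\psi(f^{S'})=G(f^{S'})\le G(f)+G(f_0)<\infty.$$

Both random sets contain $I_k$ with probability $1/k$. Hence the random rules $f^S$ and $f^{S'}$ have the same mixture in $K_P$. By (1), the score of this mixture is both infinite and finite, a contradiction. ∎

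## 6. Proof of Theorem 3

### Part (a)

The law $\mu_0$ is invalid, free and repairable, so Proposition 7 gives a score $\phi$ of type (A). It is Borel in Case II. The score $\ell=1+\phi/|\inf_K\phi|$ is nonnegative, has infimum zero, and satisfies $\{\ell<1\}\subseteq V\subseteq\{\ell\le1\}$. By Theorem 2, $\ell(\mu)=\int L\,d\mu$ for a loss $L$.

Now let $\ell$ be any score with these three properties. If $p\mu+(1-p)\nu$ is valid, then $p\ell(\mu)\le1$. If $p\ell(\mu)<1$, this mixture is valid whenever $\ell(\nu)$ is small enough. Hence $q=\min(1,1/\ell)$.

Two such scores therefore agree wherever either exceeds $1$. In particular they agree at $\mu_0$, where their value $1/q(\mu_0)$ is finite. For any $\mu$, they also agree at $(1-\varepsilon)\mu_0+\varepsilon\mu$ when $\varepsilon>0$ is small. So they agree at $\mu$.

### Part (b)

Assume (S) and (St). If $V$ is empty or equals $K$, take $L\equiv\infty$ or $L\equiv0$. Otherwise both statuses occur, and every invalid law is free.

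If some invalid law is repairable, part (a) applies. Every law with $\int L\,d\mu=1$ then has $q(\mu)=1$, so it is valid by (St). If no invalid law is repairable, the score of type (B) is $0$ on $V$ and $\infty$ off $V$, and Theorem 2 provides $L$.

Conversely, an expected-loss bound satisfies (S) by (1). It satisfies (St) because $q(\mu)\le1/\int L\,d\mu$.

### Part (c)

The first form satisfies (S) by part (b). The second is defined by the hierarchy $\mu(B)$, $1-\int W\,d\mu$, $-1$, so it satisfies (S) by Theorem 1(a). For either form, the set in (C) is given by a weak linear inequality with finite coefficients or is contained in $\{0,1\}$. Hence it is closed.

Conversely, assume (S) and (C). We may suppose that both statuses occur. Take the score $\int g\,d\mu$ given by Proposition 7 or its mirror. Some point mass $\delta_y$ is invalid, since otherwise every law would be valid. If $g(x)=-\infty$ for some $x$, then $\delta_x\gg\delta_y$, which violates (C). So $g>-\infty$, and the mirror of type (B) is excluded.

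*Type (A) or its mirror.* Here $g$ takes a negative value. By (C), the point mass $\delta_z$ is valid whenever $g(z)=0$. Also by (C), the measure $g(y)\delta_x+|g(x)|\delta_y$ is valid whenever $g(x)<0<g(y)<\infty$.

Suppose $\int g\,d\mu=0$, and let $\kappa=\int g^+d\mu=\int g^-d\mu<\infty$. We use the two-point decomposition of [8, Lemma 3]:
$$\mu=\mu|_{\{g=0\}}+\frac1\kappa\iint_{g(x)<0<g(y)<\infty}\big(g(y)\delta_x+|g(x)|\delta_y\big)\,\mu(dx)\,\mu(dy),$$
where the last term is omitted if $\kappa=0$. By (S), $\mu$ is valid. Thus $V=\{\mu:\int g\,d\mu\le0\}$.

If $g$ is bounded below, this is the first form with $L=1+g/|\inf g|$. If $g$ is bounded above, it is the second form with $B=\emptyset$ and $W=1-g/\sup g$.

*Type (B).* Put $B=\{g=\infty\}$, so that $V\subseteq K_1=\{\mu:\mu(B)=0\}$. If $V=K_1$, take $L=g$.

Otherwise $K_1$ contains both statuses but no free invalid law. So the mirror of Proposition 7 gives a score $\phi_1$ on $K_1$ that is bounded above. As in Theorem 2(a), it is the expectation of $g_1(x)=\phi_1(\delta_x)$, $x\notin B$. The preceding argument, applied on $D\setminus B$, gives the second form with $W=1-g_1/\sup g_1$ off $B$ and $W=0$ on $B$.

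Finally, in Case I under (M), all functions and sets constructed in this section are measurable. This follows by applying the last assertion of Proposition 7 to point masses. ∎

## 7. Proof of Theorem 4

### Part (a)

Well-order $D=\theta\times\{0,1\}$ lexicographically. Call a law valid if its least atom has second coordinate $0$. This notion is defined by the countable hierarchy that lists the scores $-\mu\{(\xi,0)\}$ and $\mu\{(\xi,1)\}$ in the order of $D$. So it is Borel and satisfies (S). Moreover,
$$\delta_{(\xi,0)}\gg\delta_{(\xi,1)}\gg\delta_{(\eta,0)}\qquad(\xi<\eta<\theta).$$

Consider any hierarchy defining $V$. By (4), $\mu\gg\nu$ implies $\rho(\mu)\le\rho(\nu)$. If the ranks are equal, the scores of $\mu$ and $\nu$ at that rank have opposite signs. Absorption then forces the score of $\mu$ to be infinite, and semiboundedness forces the score of $\nu$ to be finite.

Hence $\mu\gg\nu\gg\mu'$ implies $\rho(\mu)<\rho(\mu')$. The map $\xi\mapsto\rho(\delta_{(\xi,0)})$ is therefore strictly increasing, so the length is at least $\theta$.

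### Part (b)

Let $D$ be the set of finite binary words, including the empty word. For $x\in2^{\mathbb N}$, let $x|n$ be its initial segment of length $n$. For $\pi\in\mathcal P(2^{\mathbb N})$, put
$$\nu_x=\sum_{n\ge0}2^{-n-1}\delta_{x|n},\qquad \nu_\pi=\int\nu_x\,\pi(dx).$$
Enumerate the scores $\mu\mapsto\mu\{s\}-2\mu\{s0\}-2\mu\{s1\}$, for $s\in D$, as $(\phi_n)_{n<\omega}$.

Their common zero set is $K_\omega=\{\nu_\pi:\pi\in\mathcal P(2^{\mathbb N})\}$. Indeed, the equations force the words of length $n$ to have total mass $2^{-n-1}$. They then say exactly that the numbers $2^{|s|+1}\mu\{s\}$ are consistent cylinder probabilities. By the monotone class theorem, the map $\nu_\pi\mapsto\pi$ is Borel and preserves mixtures.

Let $Q$ be the set of sequences that are eventually zero. Put
$$\phi_\omega(\nu_\pi)=\pi(Q)-\tfrac12,\qquad\phi_{\omega+1}\equiv-1.$$
This is a Borel hierarchy of length $\omega+2$. Let $V$ be the set it defines. For $x\in Q$ and $y\notin Q$,
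$$p\nu_x+(1-p)\nu_y\in V\iff p\le\tfrac12.\tag{6}$$

Suppose that $(g_i)$ is a lexicographic expectation representation of $V$. If $\nu_x$ and $\nu_y$ were decided at different indices, all their proper mixtures would have the same status, contradicting (6). So all the laws $\nu_x$, $x\in2^{\mathbb N}$, are decided at one index $i$.

Put $\Gamma(x)=\int g_i\,d\nu_x$. For $x\in Q$ and $y\notin Q$, we have $\Gamma(x)>0>\Gamma(y)$. All earlier expectations vanish on the mixtures in (6). So $p\Gamma(x)+(1-p)\Gamma(y)$ must exist, be nonpositive for $p\le\frac12$, and be nonnegative for $p>\frac12$. This forces both values to be finite, with $\Gamma(x)=-\Gamma(y)$.

Hence $\Gamma=c$ on $Q$ and $\Gamma=-c$ off $Q$, for some $c>0$. Both sets are dense, so $\Gamma$ has no point of continuity. But
$$\Gamma(x)=\sum_{n\ge0}2^{-n-1}g_i(x|n)$$
is a pointwise limit of continuous functions on $2^{\mathbb N}$. By Baire's theorem, it has a point of continuity. This is a contradiction. ∎
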